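\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\leq=\leqslant
\let\nleq=\nleqslant
\newcommand{\class}[1]{\mathsf{#1}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\K}{\class{K}}
\newcommand{\VVV}{\mathbb{V}}
\newcommand{\ISP}{\mathbb{ISP}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Structural completeness in positive K4-algebras]{A short proof of the
classification of structurally complete varieties of positive K4-algebras}
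\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moraschini proved that exactly three non-trivial varieties of positive
K4-algebras are structurally complete, and that all three are hereditarily so.
We give a short proof of this theorem. It works directly from the axioms and
needs no description of free algebras, of subdirectly irreducible algebras, or
of the lattice of subvarieties. The same method recovers his characterization
of passive structural completeness. It also shows that exactly two varieties of
positive K4-algebras are actively structurally complete without being
structurally complete, which answers a question of his.
\end{abstract}

\maketitle

\section{Introduction}

Positive modal logic is what remains of the local consequence relation of the
modal logic $\mathbf{K}$ when negation and implication are dropped from the
language. Dunn \cite{Du95} axiomatized it and introduced its algebraic models,
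the \emph{positive modal algebras}, for which Celani and Jansana \cite{CeJa99}
later developed a duality. Moraschini \cite{Mo19} began the systematic study of
varieties of these algebras. He concentrated on the transitive ones, called
\emph{positive K4-algebras}, and determined which of their varieties are
structurally complete. The purpose of this paper is to give an elementary proof
of his classification.

We use the algebraic formulation of structural completeness \cite{Be91}; see
\cite{AgCi24,AgUg23,Ry97} for background. Fix a quasi-variety $\K$. A
substitution $\sigma$ \emph{unifies} an equation $s \approx t$ in $\K$ if
$\K \vDash \sigma s \approx \sigma t$. A quasi-equation is \emph{active} in
$\K$ if some substitution unifies all its premises, and \emph{passive}
otherwise. It is \emph{admissible} in $\K$ if each substitution that unifies
all its premises also unifies its conclusion. Then $\K$ is called
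\begin{enumerate}[\normalfont 1.]
\item \emph{structurally complete} (SC) if it satisfies all its admissible
quasi-equations;
\item \emph{actively structurally complete} (ASC) if it satisfies those that
are active;
\item \emph{passively structurally complete} (PSC) if it satisfies those that
are passive;
\item \emph{hereditarily structurally complete} (HSC) if all its
subquasi-varieties are SC.
\end{enumerate}
In particular, SC is the conjunction of ASC and PSC.

With negation in the language, infinitely many varieties of K4-algebras are HSC
(see \cite{Ry95}, and \cite{Ca22} for a correction to the classification given
there). The main theorem of \cite{Mo19} shows that the positive case is very
different. A non-trivial variety of positive K4-algebras is SC if and only if
it is HSC, if and only if it is generated by one of three chains $\B_2$, $\C_2$
and $\D_4$, with two, two and four elements respectively
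\cite[Theorem~9.7]{Mo19}. The original proof, which is the only one known to
us, starts by computing the free one-generated positive S4-algebra, with the
help of a mechanical verification, and listing its eleven subdirectly
irreducible quotients. It continues with three splitting lemmas, the
determination of the covers of $\VVV(\C_2)$ and $\VVV(\D_4)$, and an
axiomatization of $\VVV(\D_4)$ obtained by analysing monoliths. Along the way
it uses the embedding of positive modal algebras into modal algebras,
J\'onsson's lemma and ultrapowers.

Our proof (Theorem~\ref{Thm:Main}) replaces all of this by two observations.
The first is that a quasi-equation valid in a \emph{variety} may be applied in
any quotient of a member. Apart from a degenerate case, the monotonicity of
terms makes $\Diamond x \approx 1 \to x \approx 1$ admissible. If we apply this
quasi-equation after collapsing $\Box a$ to $1$, we obtain $\Box a \leq a$. If
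we apply it after collapsing $\Box\Diamond a$ to $1$, we obtain
$\Box\Diamond a \leq a$. The second observation is that, in the presence of
these inequalities and their duals, each prime filter yields an explicit
homomorphism into $\D_4$: one records which of $\Box a$, $a$ and $\Diamond a$
belong to the filter. The proof is complete at the end of
Section~\ref{Sec:SC}. Beyond the basic facts about varieties and
quasi-varieties, it quotes only the Prime Filter Theorem.

Several ingredients are borrowed, although we prove everything we use. The
monotonicity argument occurs, for the equation $\Box x \approx 1$, in the proof
of \cite[Theorem~9.2]{Mo19}, and the equation $\Diamond x \approx 1$ is the
obstruction in \cite[Lemmas~9.4 and~9.5]{Mo19}. Our quotients are instances of
the classical quotients by open filters, which are used throughout that paper,
and our use of them is an algebraic form of the deduction theorem for
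$\mathbf{K4}$. Lemma~\ref{Lem:Endo} is essentially \cite[Lemma~6.3]{Mo19}. The
statement of Lemma~\ref{Lem:ISP} is also known from \cite{Mo19}, while the map
in its proof is modelled on Moisil's representation of {\L}ukasiewicz--Moisil
algebras by increasing tuples \cite{BFGR91}.

Section~\ref{Sec:Variants} is a supplement. There we show that exactly five
non-trivial varieties of positive K4-algebras are ASC
(Theorem~\ref{Thm:ASC}). Two of them are not SC, so the answer to
\cite[Problem~1]{Mo19} is affirmative. We also give a short proof of the
characterization of PSC varieties in \cite[Theorem~9.8]{Mo19}
(Theorem~\ref{Thm:PSC}). The results of \cite{Mo19} on free algebras and on the
subvariety lattice are of independent interest and are not reproved here.

\section{Preliminaries}

Our notation for universal algebra follows \cite{BuSa81}. In particular,
$\VVV(\A)$ is the variety generated by $\A$, and $\ISP(\A)$ is the class of
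algebras embeddable into a direct power of $\A$. An inequality $s \leq t$
abbreviates the equation $s \land t \approx s$.

\begin{Definition}
A \emph{positive K4-algebra} is a bounded distributive lattice with two unary
operations $\Box$ and $\Diamond$ that satisfy
\begin{align*}
\Box 1 &\approx 1 & \Diamond 0 &\approx 0\\
\Box(x \land y) &\approx \Box x \land \Box y &
\Diamond(x \lor y) &\approx \Diamond x \lor \Diamond y\\
\Box x \land \Diamond y &\leq \Diamond(x \land y) &
\Box(x \lor y) &\leq \Box x \lor \Diamond y\\
\Box x &\leq \Box\Box x & \Diamond\Diamond x &\leq \Diamond x.
\end{align*}
It is a \emph{positive S4-algebra} if it also satisfies
$\Box x \leq x \leq \Diamond x$.
\end{Definition}

From now on, all algebras are positive K4-algebras. Their basic operations are
monotone, and hence so are all their term functions. Reversing the order and
interchanging $\Box$ with $\Diamond$ swaps the two columns of axioms, and this
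is the symmetry to which the word \emph{dually} refers. It clearly preserves
every form of structural completeness.

Taking $x = 0$ and $y = 1$ in the third row of axioms gives
\begin{equation}\label{Eq:Complements}
\Box 0 \land \Diamond 1 = 0 \quad\text{and}\quad \Box 0 \lor \Diamond 1 = 1.
\end{equation}
Thus $\Box 0 = 0$ if and only if $\Diamond 1 = 1$. An algebra with this
property, or a variety consisting of such algebras, is called \emph{serial}.
Seriality is a self-dual condition, and every positive S4-algebra is serial.

An element $c$ is \emph{open} if $c \leq \Box c$. By the axiom
$\Box x \leq \Box\Box x$, all elements of the form $\Box a$ or
$a \land \Box a$ are open.

\begin{Lemma}\label{Lem:Open}
If $c$ is an open element of $\A$, then
$\theta_c \coloneqq \{\langle a,b\rangle \in A^2 : a \land c = b \land c\}$ is
a congruence of $\A$.
\end{Lemma}

\begin{proof}
By distributivity, $\theta_c$ is a lattice congruence. If
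$a \land c = b \land c$, then
\begin{align*}
c \land \Box a &\leq \Box c \land \Box a = \Box(c \land a) \leq \Box b,\\
c \land \Diamond a &\leq \Box c \land \Diamond a \leq \Diamond(c \land a)
\leq \Diamond b.
\end{align*}
The same holds with $a$ and $b$ interchanged. Hence
$\langle \Box a, \Box b\rangle$ and $\langle \Diamond a, \Diamond b\rangle$
belong to $\theta_c$.
\end{proof}

We write $\A/c$ for $\A/\theta_c$. Notice that an element $a$ becomes equal to
$1$ in $\A/c$ precisely when $c \leq a$.

The next lemma is the easy half of a standard criterion \cite{Be91}.

\begin{Lemma}\label{Lem:Primitive}
If all subquasi-varieties of $\K$ are varieties, then $\K$ is HSC.
\end{Lemma}

\begin{proof}
Let $\Phi$ be admissible in a subquasi-variety $\class{Q}$ of $\K$. This means
that $\Phi$ holds in the countably generated free algebra $\F$ of $\class{Q}$.
The members of $\class{Q}$ that satisfy $\Phi$ form a quasi-variety containing
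$\F$. By assumption it is a variety, so it includes
$\VVV(\F) \supseteq \class{Q}$.
\end{proof}

\section{Three varieties}

Let $\B_2$ be the two-element chain on which $\Box$ is constantly $1$ and
$\Diamond$ is constantly $0$, and let $\C_2$ be the two-element chain on which
both are the identity. Let $\D_4$ be the sublattice $000 < 001 < 011 < 111$ of
$\{0,1\}^3$, with the operations
\begin{equation}\label{Eq:D4}
\Box\langle u,v,w\rangle \coloneqq \langle u,u,w\rangle
\quad\text{and}\quad
\Diamond\langle u,v,w\rangle \coloneqq \langle u,w,w\rangle.
\end{equation}
In other words, the bounds of $\D_4$ are fixed by both operations, while $\Box$
sends both middle elements to the lower one and $\Diamond$ sends both to the
upper one. These are the algebras bearing the same names in \cite{Mo19}.
Consider also the varieties of positive K4-algebras defined by the following
axioms:
\begin{align*}
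\class{B}&: \quad \Box 0 \approx 1;\\
\class{C}&: \quad \Box x \approx x \approx \Diamond x;\\
\class{D}&: \quad \Box x \leq x \leq \Diamond x \quad\text{and}\quad
\Box\Diamond x \leq x \leq \Diamond\Box x.
\end{align*}
It is immediate that $\B_2 \in \class{B}$, that
$\C_2 \in \class{C} \subseteq \class{D}$, and that
$\D_4 \in \class{D} \smallsetminus \class{C}$.

\begin{Lemma}\label{Lem:Endo}
In every member of $\class{D}$, the operations $\Box$ and $\Diamond$ are
bounded lattice endomorphisms such that
\[
\Box\Box a = \Box\Diamond a = \Box a \quad\text{and}\quad
\Diamond\Diamond a = \Diamond\Box a = \Diamond a.
\]
\end{Lemma}

\begin{proof}
By duality, it suffices to treat $\Box$. We have $\Box 0 = 0$ and
\begin{gather*}
\Box a \leq \Box\Box a \leq \Box\Diamond a \leq \Box\Box\Diamond a
\leq \Box a,\\
\Box(a \lor b) \leq \Box(\Diamond\Box a \lor \Diamond\Box b)
= \Box\Diamond(\Box a \lor \Box b) \leq \Box a \lor \Box b
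\leq \Box(a \lor b). \qedhere
\end{gather*}
\end{proof}

\begin{Lemma}\label{Lem:ISP}
$\class{B} = \ISP(\B_2)$, $\class{C} = \ISP(\C_2)$ and
$\class{D} = \ISP(\D_4)$. Consequently, $\class{B} = \VVV(\B_2)$,
$\class{C} = \VVV(\C_2)$ and $\class{D} = \VVV(\D_4)$.
\end{Lemma}

\begin{proof}
Take two distinct elements of an algebra $\A$ in one of the three varieties. We
have to separate them by a homomorphism into the corresponding chain. By the
Prime Filter Theorem, they are separated by a bounded lattice homomorphism
$f \colon A \to \{0,1\}$.

If $\A \in \class{B}$, then monotonicity and \eqref{Eq:Complements} show that
$\Box$ is constantly $1$ and $\Diamond$ is constantly $0$, so $f$ is a
homomorphism into $\B_2$. If $\A \in \class{C}$, then $f$ is a homomorphism
into $\C_2$. If $\A \in \class{D}$, put
\[
h(a) \coloneqq \langle f(\Box a), f(a), f(\Diamond a)\rangle.
\]
This triple lies in $\D_4$ because $\Box a \leq a \leq \Diamond a$. By
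Lemma~\ref{Lem:Endo} and \eqref{Eq:D4}, the map $h$ is a bounded lattice
homomorphism and
\begin{align*}
h(\Box a) &= \langle f(\Box a), f(\Box a), f(\Diamond a)\rangle = \Box h(a),\\
h(\Diamond a) &= \langle f(\Box a), f(\Diamond a), f(\Diamond a)\rangle
= \Diamond h(a).
\end{align*}
Its middle coordinate separates the two given elements.
\end{proof}

\begin{Lemma}\label{Lem:HSC}
The only non-trivial quasi-varieties included in $\class{B}$ or in $\class{D}$
are $\class{B}$, $\class{C}$ and $\class{D}$. These three varieties are HSC.
\end{Lemma}

\begin{proof}
Let $\class{Q}$ be such a quasi-variety. If $\class{Q} \subseteq \class{B}$,
the bounds of any non-trivial member form a copy of $\B_2$, so
$\class{Q} = \class{B}$ by Lemma~\ref{Lem:ISP}. In the same way,
$\class{Q} \subseteq \class{C}$ implies $\class{Q} = \class{C}$.

In the remaining case $\class{Q} \subseteq \class{D}$, and some member of
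$\class{Q}$ has an element $a$ with $\Box a < \Diamond a$. Then
$\Box a \neq 0$, since otherwise $\Diamond a = \Diamond\Box a = 0$. Dually,
$\Diamond a \neq 1$. By Lemma~\ref{Lem:Endo}, the chain
$0 < \Box a < \Diamond a < 1$ is a subalgebra isomorphic to $\D_4$, so
$\class{Q} = \class{D}$ by Lemma~\ref{Lem:ISP}. The last assertion now follows
from Lemma~\ref{Lem:Primitive}.
\end{proof}

\section{Structural completeness}\label{Sec:SC}

It remains to show that an SC variety is included in $\class{B}$ or in
$\class{D}$. We use one passive quasi-equation to settle the values of
$\Box 0$ and $\Diamond 1$. One active quasi-equation and its dual then produce
the axioms of $\class{D}$.

\begin{Lemma}\label{Lem:Passive}
A PSC variety $\K$ is either included in $\class{B}$ or serial.
\end{Lemma}

\begin{proof}
Suppose that $\K \nsubseteq \class{B}$. Then no substitution unifies the closed
equation $\Box 0 \approx 1$ in $\K$. Hence
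$\Box 0 \approx 1 \to 0 \approx 1$ is passive, and therefore valid in $\K$. For
every $\A \in \K$, the quotient $\A/\Box 0$ belongs to $\K$ and satisfies
$\Box 0 \approx 1$. So $0 = 1$ in this quotient, which means that
$\Box 0 \leq 0$ in $\A$.
\end{proof}

\begin{Lemma}\label{Lem:Active}
A serial ASC variety $\K$ is included in $\class{D}$.
\end{Lemma}

\begin{proof}
Consider the quasi-equation
\begin{equation}\label{Eq:Rule}
\Diamond x \approx 1 \to x \approx 1.
\end{equation}
It is active, because $\K \vDash \Diamond 1 \approx 1$. To see that it is
admissible, suppose that $\K \vDash \Diamond t \approx 1$ and let $\A \in \K$
be non-trivial. By seriality, $\{0,1\}$ is a subuniverse of $\A$, so
$t^{\A}(0,\dots,0) \in \{0,1\}$. The value $0$ is impossible, as
$\Diamond 0 = 0 \neq 1$. Thus $t^{\A}(0,\dots,0) = 1$, and $t^{\A}$ is
constantly $1$ by monotonicity. Since $\K$ is ASC, it follows that
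\eqref{Eq:Rule} is valid in $\K$.

Now let $\A \in \K$ and $a, c \in A$ with $c$ open. Applying \eqref{Eq:Rule} in
$\A/c \in \K$, we find that
\begin{equation}\label{Eq:Key}
c \leq \Diamond a \quad\text{implies}\quad c \leq a.
\end{equation}
Since $\Box a = \Box a \land \Diamond 1 \leq \Diamond a$, we may take
$c = \Box a$ in \eqref{Eq:Key} and obtain $\Box a \leq a$. As this holds for
every element, we have $\Box\Diamond a \leq \Diamond a$. So we may also take
$c = \Box\Diamond a$ and obtain $\Box\Diamond a \leq a$. Dually,
$a \leq \Diamond a$ and $a \leq \Diamond\Box a$.
\end{proof}

\begin{Theorem}[Moraschini {\cite[Theorem~9.7]{Mo19}}]\label{Thm:Main}
For a non-trivial variety $\K$ of positive K4-algebras, the following are
equivalent:
\begin{enumerate}[\normalfont (i)]
\item $\K$ is SC.
\item $\K$ is HSC.
\item $\K$ is one of $\VVV(\B_2)$, $\VVV(\C_2)$ and $\VVV(\D_4)$.
\end{enumerate}
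\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(iii). By Lemmas~\ref{Lem:Passive} and~\ref{Lem:Active}, $\K$
is included in $\class{B}$ or in $\class{D}$. Now apply
Lemmas~\ref{Lem:HSC} and~\ref{Lem:ISP}. The last two lemmas also give
(iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial.
\end{proof}

The companion result for positive S4-algebras requires no further work.

\begin{Corollary}[Moraschini {\cite[Theorem~9.6]{Mo19}}]\label{Cor:S4}
For a non-trivial variety $\K$ of positive S4-algebras, the following are
equivalent:
\begin{enumerate}[\normalfont (i)]
\item $\K$ is ASC.
\item $\K$ is SC.
\item $\K$ is HSC.
\item $\K$ is one of $\VVV(\C_2)$ and $\VVV(\D_4)$.
\item $\K$ satisfies $\Box\Diamond x \approx \Box x$ and
$\Diamond\Box x \approx \Diamond x$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Since $\K$ is serial, Lemmas~\ref{Lem:Active} and~\ref{Lem:Endo} give
(i)$\Rightarrow$(v). Together with $\Box x \leq x \leq \Diamond x$, condition
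(v) implies $\K \subseteq \class{D}$. So Lemmas~\ref{Lem:ISP}
and~\ref{Lem:HSC} give (v)$\Rightarrow$(iv)$\Rightarrow$(iii). The implications
(iii)$\Rightarrow$(ii)$\Rightarrow$(i) are trivial.
\end{proof}

\section{Active and passive structural completeness}\label{Sec:Variants}

Problem~1 of \cite{Mo19} asks whether a variety of positive K4-algebras can be
ASC without being SC. The next theorem lists all the examples. In its proof we
combine two substitutions along a pair of complementary elements, a device
familiar from L\"owenheim's formula in Boolean unification.

\begin{Theorem}\label{Thm:ASC}
The non-trivial ASC varieties of positive K4-algebras are $\class{B}$,
$\class{C}$, $\class{D}$, $\class{B} \lor \class{C}$ and
$\class{B} \lor \class{D}$. The last two are distinct and are not SC.
\end{Theorem}

\begin{proof}
Let $\K$ be ASC. We claim that $\K \vDash \Diamond\Box 0 \approx 0$. Suppose
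that this equation fails in some $\A \in \K$, and consider the active
quasi-equation
\begin{equation}\label{Eq:Rule2}
\Box x \approx 1 \to \Box 0 \leq x.
\end{equation}
Let $\K \vDash \Box t \approx 1$, and let $t_0$ be the closed term
$t(0,\dots,0)$. In $\class{B} = \VVV(\B_2)$, the term $t_0$ is equivalent to
$0$ or to $1$. In the first case $t_0 \land \Box 0 = 0$ in $\A$, because
$\A/\Box 0 \in \class{B}$. Then in $\A$ we would have
\[
\Diamond\Box 0 = \Box t_0 \land \Diamond\Box 0
\leq \Diamond(t_0 \land \Box 0) = 0,
\]
which is false. Hence $\class{B} \vDash t_0 \approx 1$. Since the quotient of
any algebra by $\Box 0$ lies in $\class{B}$, we get
$\K \vDash \Box 0 \leq t_0 \leq t$. So \eqref{Eq:Rule2} is admissible, and
hence valid in $\K$. However, $\Box 0 \neq 0$ in $\A$, so $\A/\Box 0$ is a
non-trivial member of $\K \cap \class{B}$, and there \eqref{Eq:Rule2} fails at
$x = 0$. This contradiction proves the claim.

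By the claim and \eqref{Eq:Complements}, every member of $\K$ satisfies
\[
1 = \Box(\Diamond 1 \lor \Box 0) \leq \Box\Diamond 1 \lor \Diamond\Box 0
= \Box\Diamond 1.
\]
Thus $\Diamond 1$ is open. By \eqref{Eq:Complements} again, for every
$\A \in \K$
\begin{equation}\label{Eq:Product}
\A \text{ embeds into } (\A/\Box 0) \times (\A/\Diamond 1).
\end{equation}
Therefore $\K = (\K \cap \class{B}) \lor \K'$, where $\K'$ is the variety of
serial members of $\K$.

We check that $\K'$ is ASC. Given an equation or quasi-equation $\Phi$, form
$\Phi'$ by replacing each side $t$ of each equation in $\Phi$ by
$\Diamond 1 \land t$. Then $\A \vDash \Phi'$ if and only if
$\A/\Diamond 1 \vDash \Phi$. Up to isomorphism, the algebras $\A/\Diamond 1$
with $\A \in \K$ are exactly the members of $\K'$. So $\K \vDash \Phi'$ if and
only if $\K' \vDash \Phi$. In particular, a substitution unifies an equation
$\varepsilon$ in $\K'$ exactly when it unifies $\varepsilon'$ in $\K$. Hence,
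if $\Phi$ is active and admissible in $\K'$, then $\Phi'$ is active and
admissible in $\K$. It follows that $\K \vDash \Phi'$ and $\K' \vDash \Phi$, as
required. By Lemmas~\ref{Lem:Active} and~\ref{Lem:HSC}, $\K'$ is trivial,
$\class{C}$ or $\class{D}$, while $\K \cap \class{B}$ is trivial or
$\class{B}$. So $\K$ is trivial or appears in our list.

For the converse, by Theorem~\ref{Thm:Main} we need only consider
$\K = \class{B} \lor \class{E}$ with
$\class{E} \in \{\class{C}, \class{D}\}$. The equation
$\Box\Diamond 1 \approx 1$ holds in $\class{B}$ and in $\class{E}$, so
\eqref{Eq:Product} applies to every $\A \in \K$. The first factor belongs to
$\class{B}$. The second belongs to $\class{E}$, because for each equation
$\varepsilon$ valid in $\class{E}$, the equation $\varepsilon'$ holds in both
$\class{B}$ and $\class{E}$, and hence in $\A$. As $\class{B}$ and $\class{E}$
are SC, it is therefore enough to show that an active admissible quasi-equation
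$\Phi$ of $\K$ is admissible in each of them.

Let $\sigma$ and $\tau$ unify the premises of $\Phi$ in $\class{B}$ and in
$\class{E}$, respectively. Such substitutions exist because $\Phi$ is active in
$\K$. The substitution
\[
\rho x \coloneqq (\Box 0 \land \sigma x) \lor (\Diamond 1 \land \tau x)
\]
is equivalent to $\sigma$ in $\class{B}$ and to $\tau$ in $\class{E}$. Hence it
unifies the premises of $\Phi$ in $\K$, and so it unifies the conclusion in
$\K$. Thus $\sigma$ unifies the conclusion in $\class{B}$, and $\tau$ does so
in $\class{E}$. Since $\sigma$ and $\tau$ were arbitrary, $\Phi$ is admissible
in both varieties.

Finally, the two joins contain both $\B_2$ and $\C_2$, so they are not SC by
Lemma~\ref{Lem:Passive}. They are distinct because $\Diamond x \leq \Box x$
holds in $\class{B} \lor \class{C}$ and fails in $\D_4$.
\end{proof}

We turn to passive structural completeness. Let $\D_3$ be the serial algebra on
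the chain $0 < m < 1$ with $\Box m = 0$ and $\Diamond m = 1$. Note that a
non-trivial variety is serial exactly when its free $0$-generated algebra is
$\C_2$, which is how the condition is phrased in \cite{Mo19}.

\begin{Theorem}[Moraschini {\cite[Theorem~9.8]{Mo19}}]\label{Thm:PSC}
For a non-trivial variety $\K$ of positive K4-algebras, the following are
equivalent:
\begin{enumerate}[\normalfont (i)]
\item $\K$ is PSC.
\item $\K = \class{B}$, or $\K$ is serial and all its simple members are
isomorphic to $\C_2$.
\item $\K = \class{B}$, or $\K$ is serial and $\D_3 \notin \K$.
\item $\K = \class{B}$, or $\K$ is serial and satisfies
$\Diamond x \land \Box\Diamond x \leq x \lor \Box x \lor \Diamond\Box x$.
\end{enumerate}
\end{Theorem}

\begin{proof}
All four conditions hold for $\class{B}$. By Lemmas~\ref{Lem:HSC}
and~\ref{Lem:Passive}, each of them forces any other $\K$ to be serial. So we
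may assume that $\K$ is serial, and then $\C_2$ embeds into all its non-trivial
members.

(i)$\Rightarrow$(iii). The premises of
$\Box x \approx 0 \mathbin{\&} \Diamond x \approx 1 \to 0 \approx 1$ have no
solution in $\C_2$. So this quasi-equation is passive, and hence valid in $\K$.
It fails in $\D_3$.

(iii)$\Rightarrow$(ii). Let $\A \in \K$ be simple. By Lemma~\ref{Lem:Open}, its
only open elements are $0$ and $1$. Suppose that $0 < a < 1$. The open element
$a \land \Box a$ must then be $0$. So the open element $\Box a$ is not $1$, and
therefore is $0$. Dually, $\Diamond a = 1$. Thus $\{0,a,1\}$ is a copy of
$\D_3$, against the assumption. We conclude that $\A \cong \C_2$.

(ii)$\Rightarrow$(i). As in \cite{Mo19}, we pass to a simple quotient. Suppose
that a quasi-equation $\Phi$ fails in $\A \in \K$. Then $\A$ is non-trivial and
contains a solution of the premises of $\Phi$. By Zorn's Lemma, $\A$ has a
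congruence that is maximal among those omitting $\langle 0,1\rangle$. The
quotient is simple, hence isomorphic to $\C_2$. So the premises have a solution
in $\C_2$. Read as a substitution of constants for variables, this solution
unifies them in $\K$. Thus $\Phi$ is active.

(iii)$\Rightarrow$(iv). Given $a \in \A \in \K$, put
$c \coloneqq \Diamond a \land \Box\Diamond a$ and
$d \coloneqq \Box a \lor \Diamond\Box a$. Then $c \leq \Box c$ and
$\Diamond d \leq d$. Apply Lemma~\ref{Lem:Open} to $c$, and then its dual to
the image of $d$ in $\A/c$. This gives a homomorphism $h$ onto a member of $\K$
such that
\[
h(u) = h(v) \quad\text{if and only if}\quad
(u \lor d) \land c = (v \lor d) \land c.
\]
In particular, $h(c) = 1$ and $h(d) = 0$, whence $\Diamond h(a) = 1$ and
$\Box h(a) = 0$. If the image of $h$ were non-trivial, $\{0, h(a), 1\}$ would
be a copy of $\D_3$. So $h(0) = h(1)$, which says that $c \leq d$. The
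inequality in (iv) follows.

(iv)$\Rightarrow$(iii). The inequality fails in $\D_3$ at $x = m$.
\end{proof}

\end{document}
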